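\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sd}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tK}{\tilde K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[A short proof for the singular Nirenberg problem]{A short proof of existence for the singular Nirenberg problem with sign-changing curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prescribed Gaussian curvature, conical singularities, Pohozaev identity, linking.}
\subjclass[2020]{35J20, 35R01, 53C18.}

\begin{document}

\begin{abstract}
De Marchis and L\'opez-Soriano found conditions under which a sign-changing function on $\Sd$ is the Gaussian curvature of a conformal metric with given conical singularities. We give a short, self-contained proof of their result. Blow-up on the nodal line is excluded without moving planes, by testing an integral identity with a vector field that is holomorphic near that line. The variational part is a linking argument, whose lower bound comes from Jensen's inequality and the Fej\'er kernel. Their two existence theorems are obtained together, the second without its restrictions on the orders and on the total curvature.
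\end{abstract}

\maketitle

\section{Problem}

The subject of this note is the singular mean field equation
\begin{equation}\label{eqdelta}
-\Delta v=\lambda\left(\frac{Ke^v}{\int_{\Sd}Ke^v}-\frac1{4\pi}\right)-4\pi\sum_{j=1}^m\alpha_j\left(\delta_{p_j}-\frac1{4\pi}\right)
\end{equation}
on the unit sphere $\Sd\subset\R^3$ with its round metric $g_0$. The data are a number $\lambda>0$, a Lipschitz function $K$, distinct points $p_j\in\Sd$ and orders $\alpha_j>0$.

The equation arises in vortex theory and in Troyanov's problem \cite{Tro} of prescribing the curvature of a metric with conical singularities. If $\lambda=4\pi(2+\sum_j\alpha_j)$ and $\int Ke^v>0$, then after adding a constant to $v$ it reads
\[
-\Delta v+2=2Ke^v-4\pi\sum_j\alpha_j\delta_{p_j}.
\]
This says that $e^vg_0$ has curvature $K$ and a cone of order $\alpha_j$ at $p_j$. The substitution $v=u+2\sum_j\alpha_j\log|x-p_j|$ removes the Dirac masses from \eqref{eqdelta} and leads to
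\begin{equation}\label{equation}
-\Delta u=\lambda\left(\frac{\tK e^u}{\int_{\Sd}\tK e^u}-\frac1{4\pi}\right),
\qquad \tK(x)=K(x)\prod_{j=1}^m|x-p_j|^{2\alpha_j}.
\end{equation}

For $K>0$, blow-up of solutions was analysed in \cite{BrM,LS,Li,BT}, and solutions with $\lambda>8\pi$ were constructed by min-max methods in \cite{Dj,BDM,MR,BM}, among other papers. De Marchis and L\'opez-Soriano \cite{DL} treated functions $K$ of variable sign. To state their hypotheses, put $S^\pm=\{\pm K>0\}$ and $Z=\partial S^+$.
\begin{itemize}
\item[(H1)] Both $S^+$ and $S^-$ are nonempty.
\item[(H2)] $K$ is of class $C^2$ near $Z$, and $\nabla K\ne0$ on $Z$.
\item[(H3)] No $p_j$ lies on $Z$.
\end{itemize}
(In \cite{DL}, $C^{2,\alpha}$ regularity is required in (H2).) The zeros of $K$ outside $Z$ are unrestricted. Number the points so that $p_1,\dots,p_\ell$ are those in $S^+$, and set
\[
\Gamma=\Big\{8\pi n+8\pi\sum_{j=1}^{\ell}n_j(1+\alpha_j)\ :\ n\in\{0,1,2,\dots\},\ n_j\in\{0,1\}\Big\}.
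\]
Given $\lambda_0\in(8\pi,+\infty)\setminus\Gamma$, let $k\ge1$ be the integer with $8\pi k<\lambda_0<8\pi(k+1)$. Either of the following conditions will produce a solution.
\begin{itemize}
\item[(H4)] $S^+$ has more than $k$ components, or one of them is not simply connected.
\item[(H5)] $\lambda_0<8\pi(1+\alpha_j)$ for some $j\le\ell$.
\end{itemize}

\begin{theorem}\label{thm:geom}
Suppose that $\lambda_0=4\pi(2+\sum_j\alpha_j)$ is not in $\Gamma$, that {\rm(H1)--(H3)} hold, and that {\rm(H4)} or {\rm(H5)} holds. Then some metric conformal to $g_0$, with a conical singularity of order $\alpha_j$ at each $p_j$, has Gaussian curvature $K$.
\end{theorem}

By the reduction above, this is a special case of the next statement.

\begin{theorem}\label{thm:main}
Let $\lambda_0\in(8\pi,+\infty)\setminus\Gamma$. Assume {\rm(H1)--(H3)}, and {\rm(H4)} or {\rm(H5)}. Then \eqref{equation} with $\lambda=\lambda_0$ has a solution $u\in C^2(\Sd)$ with $\int\tK e^u>0$.
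\end{theorem}

Under (H4) these are Theorems 1.1 and 1.2 of \cite{DL}. Under (H5) they contain Theorems 1.3 and 1.4 of \cite{DL}, which also assume $\lambda_0<16\pi$ and $\alpha_1,\dots,\alpha_\ell\le1$.

The proof in \cite{DL} bounds solutions near $Z$ by the moving plane method of Chen and Li \cite{CL1,CL2}, and then quotes the quantization theorems of \cite{Li,BT}. Under (H4) it projects low sublevels of the energy onto formal barycenters by means of improved Moser--Trudinger inequalities, following \cite{DM,Dj}. Under (H5) it uses a separate construction modelled on \cite{MR}. Later De Marchis, L\'opez-Soriano and Ruiz \cite{DLR} noted that an integral estimate taken from \cite{CL2} was not clearly justified. They supplied one, and extended the results to all closed surfaces, for $K\in C^{2,\alpha}$ with only regular zeros. In that setting Wu \cite{Wu} removed (H3). Both papers retain the moving planes; see \cite{PZ} for a recent account.

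The proof given here rests on two elementary tools: a Pohozaev identity (Lemma \ref{lem:poh}) and a form of Jensen's inequality (Lemma \ref{lem:jensen}).

The main obstacle to compactness is that the equation controls $\int\tK e^u$ but not $M=\int|\tK|e^u$. Let $A$ be the integral of $e^u$ near $Z$. A single test function gives $M\le\delta A+C/\delta$ for every small $\delta$. The Pohozaev identity for a vector field transversal to $Z$ gives $A\le C(M+M^2)$, which is just too weak to conclude. If the field is holomorphic near $Z$, however, the kernel of the quadratic term is smooth there, and the estimate improves to $A\le CM$. Hence $A$ and $M$ are bounded. The same identity, for a dilation field, gives the quantization.

For existence we map $\{\tK>0\}$ to the unit circle and consider the first $k$ moments of the image of the measure $\tK^+e^u$. When they vanish, a small ball carries at most slightly more than a fraction $1/(k+1)$ of the mass, and Jensen's inequality bounds the energy from below. The set where they vanish links with a sphere of test functions of low energy. We need neither a sharp Moser--Trudinger inequality, nor a projection onto barycenters, nor the homology of barycenter spaces.

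\begin{remark}
Several ingredients are borrowed. The moment map and the min-max over a ball of moments are due to Bartolucci and Malchiodi \cite{BM}. Proposition \ref{prop:lower} is a version of their inequality, so the wider range under (H5) is to be expected from their work. Our proof of it uses the duality between entropy and logarithmic energy, as in \cite{CaL,Be}. Applying Kato's inequality to $u^-$ before testing the equation is an idea of \cite{DLR}. Quantization by symmetrizing the Green kernel appears, for instance, in \cite{OS}. Holomorphic fields were used in a Pohozaev identity in \cite[Section 6]{LMR}, to study blow-up with unbounded mass at a boundary. What appears to be new is the proof of Proposition \ref{prop:mass}, and the short common treatment of (H4) and (H5). We do not discuss other surfaces, or the non-existence theorem of \cite{DL}.
\end{remark}

Section \ref{sec:prelim} contains the tools. Compactness is proved in Section \ref{sec:comp}, the linking is set up in Section \ref{sec:low}, and Section \ref{sec:proof} concludes.

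\section{Notations and preliminaries}\label{sec:prelim}

We assume (H1)--(H3) throughout. Distances on $\Sd$ are those of $\R^3$. Thus the ball $B_x(r)\subset\Sd$ has area $\pi r^2$ for $r\le2$, and for $s<2$ the integral $\int|x-y|^{-s}dx$ is finite and independent of $y$. Unless otherwise indicated, integrals are over $\Sd$ with respect to area. We write $f=f^+-f^-$ with $f^\pm=\max(\pm f,0)$, and we identify a density with the measure it defines.

Let $H=H^1(\Sd)/\R$, with $\|u\|^2=\int|\nabla u|^2$. On $X=\{u\in H:\int\tK e^u>0\}$ define
\[
I_\lambda(u)=\frac12\|u\|^2-\lambda J(u),\qquad J(u)=\log\int\tK e^u-\frac1{4\pi}\int u.
\]
We use the following standard consequence of Trudinger's embedding \cite{Tru}:
\begin{equation}\label{trud}
u_n\rightharpoonup u\text{ in }H^1(\Sd)\quad\Longrightarrow\quad e^{u_n}\to e^u\text{ in }L^p\text{ for all }p<\infty.
\end{equation}
In particular $X$ is open and $I_\lambda\in C^2(X)$. Its critical points solve \eqref{equation}, and they are of class $C^2$ because $\tK$ is H\"older continuous. We also use Kato's inequality \cite{Ka}: if $u\in C^2(\Sd)$, then $\Delta u^-\ge-\mathbf 1_{\{u<0\}}\Delta u$ as distributions.

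\subsection{Logarithmic potentials}

For a measure $\nu$ with density in $L^2$ put
\begin{equation}\label{pot}
U_\nu(x)=\int\log\frac2{|x-y|}\,d\nu(y),\qquad\text{so that}\qquad-\Delta U_\nu=2\pi\Big(\nu-\frac{\nu(\Sd)}{4\pi}\Big).
\end{equation}
The kernel is nonnegative, and $U_\nu\in H^2(\Sd)$. The first lemma is the argument of Brezis and Merle \cite{BrM}, in pointwise form.

\begin{lemma}\label{lem:jensen}
Let $\nu\ge0$ have total mass $\beta$. If $0<r\le2$, $s>0$ and $\nu(B_x(r))\le s$, then
\[
e^{U_\nu(x)}\le\Big(\frac2r\Big)^{\beta}\Big(1+\frac{r^s}{s}\int\frac{d\nu(y)}{|x-y|^s}\Big).
\]
\end{lemma}

\begin{proof}
We have
\[
U_\nu(x)\le\beta\log\frac2r+\int_{B_x(r)}\log\Big(\frac{r^s}{|x-y|^s}\Big)\,\frac{d\nu(y)}s.
\]
The measure $\nu/s$ has mass at most one on $B_x(r)$. Complete it to a probability measure by an atom at which the integrand is set to $0$, and apply Jensen's inequality.
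\end{proof}

\subsection{A Pohozaev identity}

Call a solution of \eqref{equation} \emph{normalized} if $\int\tK e^u=\lambda$. Every solution in $X$ has a normalized representative. For a normalized solution we put $\mu=\tK e^u$. Then, for some constant $c$,
\begin{equation}\label{norm}
-\Delta u=\mu-\frac\lambda{4\pi},\qquad u=c+\frac1{2\pi}U_\mu.
\end{equation}
To a smooth tangent vector field $\xi:\Sd\to\R^3$ we associate the kernel
\[
Q_\xi(x,y)=\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}.
\]
It is bounded by the Lipschitz constant of $\xi$.

\begin{lemma}\label{lem:poh}
Every normalized solution satisfies
\[
\int e^u\dv(\tK\xi)=\frac1{4\pi}\iint Q_\xi(x,y)\,d\mu(x)\,d\mu(y).
\]
\end{lemma}

\begin{proof}
Since $\tK\in W^{1,1}$, we may integrate by parts. By \eqref{norm} the left side equals
\[
-\int\xi\cdot\nabla u\,d\mu=\frac1{2\pi}\iint\frac{\xi(x)\cdot(x-y)}{|x-y|^2}\,d\mu(x)\,d\mu(y).
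\]
The double integral converges absolutely. Exchange $x$ and $y$ and take the average.
\end{proof}

\subsection{A holomorphic field across the nodal line}

By (H2) and (H3) we can fix an open set $W\supset Z$, containing no $p_j$, in which $\tK$ is $C^2$ and $\nabla\tK\neq0$. The zeros of $\tK$ in $W$ are exactly the points of $Z$.

\begin{lemma}\label{lem:field}
There are an open set $V$ with $Z\subset V\Subset W$ and a smooth vector field $\xi$ such that $Q_\xi$ extends smoothly to $V\times V$ and
\begin{equation}\label{transv}
\dv(\tK\xi)\ge\mathbf 1_V-C|\tK|\qquad\text{on }\Sd.
\end{equation}
\end{lemma}

\begin{proof}
Take a stereographic coordinate with pole outside $W$, so that vector fields become complex functions. Choose $f_0\in C_c^\infty(\C)$ along which the derivative of $\tK$ exceeds $2$ on $Z$. We approximate $f_0$ as in the Hartogs--Rosenthal theorem \cite{HR}. Let $0\le\eta\le1$ be a smooth cut-off equal to $1$ near $Z$, and set
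\[
f=\frac1{\pi z}*\big((1-\eta)\,\partial_{\bar z}f_0\big).
\]
This function is smooth, and holomorphic near $Z$. The Cauchy--Pompeiu formula $f_0=\frac1{\pi z}*\partial_{\bar z}f_0$ gives $\|f-f_0\|_\infty\le C|\operatorname{supp}\eta|^{1/2}$. As $Z$ has area zero, we can choose $\eta$ so that the derivative of $\tK$ along $f$ exceeds $1$ on $Z$.

Let $\xi$ be a smooth field with compact support in $W$ that agrees with $f$ near $Z$. On $Z$ we have $\dv(\tK\xi)=\xi\cdot\nabla\tK>1$. Choose $V$ so small that $\dv(\tK\xi)\ge1$ in $V$ and $\xi=f$ is holomorphic in $V$. Then \eqref{transv} holds, because $|\tK|$ is bounded away from zero on $\operatorname{supp}\xi\setminus V$.

Finally, $Q_\xi$ is the derivative of $\log|x-y|$ when both points move along $\xi$. If $x,y\in V$ have coordinates $z,w$, then $|x-y|^2=4|z-w|^2(1+|z|^2)^{-1}(1+|w|^2)^{-1}$. Hence
\[
Q_\xi(x,y)=\operatorname{Re}\left(\frac{f(z)-f(w)}{z-w}-\frac{\bar zf(z)}{1+|z|^2}-\frac{\bar wf(w)}{1+|w|^2}\right),
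\]
and the difference quotient of a holomorphic function is smooth across the diagonal.
\end{proof}

\section{An estimate near the nodal line and a compactness result}\label{sec:comp}

In this section we prove the following theorem; compare \cite[Theorem 3.1]{DL} and \cite[Theorem 2.1]{DLR}.

\begin{theorem}\label{thm:comp}
Let $u_n$ be normalized solutions of \eqref{equation} with parameters $\lambda_n\to\lambda_0\in(0,+\infty)\setminus\Gamma$. Then a subsequence converges uniformly to a normalized solution with parameter $\lambda_0$.
\end{theorem}

The change of sign of $K$ is handled by the next estimate, in which $V$ is the set given by Lemma \ref{lem:field}.

\begin{proposition}\label{prop:mass}
For each $\bar\lambda>0$ there is $C$ such that every normalized solution with $0<\lambda\le\bar\lambda$ satisfies
\[
M:=\int_{\Sd}|\tK|e^u\le C,\qquad A:=\int_Ve^u\le C.
\]
\end{proposition}

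\begin{proof}
\textbf{Step 1:} If $\psi\in C^2(\Sd)$ and $\Delta\psi=0$ outside $V$, then
\begin{equation}\label{weak}
\Big|\int\psi\,d\mu\Big|\le C\|\psi\|_{C^2}\Big(1+\int_Vu^+\Big).
\end{equation}

By Kato's inequality, $\Delta u^-\ge\mathbf 1_{\{u<0\}}(\tK e^u-\frac\lambda{4\pi})\ge-C$. Testing this with the nonnegative functions $\|\psi\|_\infty\pm\psi$ gives $|\int u^-\Delta\psi|\le C\|\psi\|_\infty$. Now \eqref{weak} follows from
\[
\int\psi\,d\mu=\frac\lambda{4\pi}\int\psi+\int u^-\Delta\psi-\int_Vu^+\Delta\psi.
\]

\smallskip
\textbf{Step 2:} $\int_Vu^+\le C$, and $M\le\delta A+C/\delta$ for all $\delta\in(0,1]$.

Fix $\chi\in C_c^\infty(V)$ with $0\le\chi\le1$ and $\chi=1$ near $Z$. Define
\[
\psi=\chi\tK+(1-\chi)\ \text{ in }S^+,\qquad\psi=\chi\tK-(1-\chi)\ \text{ in }\Sd\setminus S^+.
\]
This function is admissible in Step 1, and
\[
\omega:=\psi\tK=\chi\tK^2+(1-\chi)|\tK|\ge0.
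\]
Since $\nabla\tK\ne0$ on $\overline V$, we have $\log\omega\in L^1(V)$. Apply \eqref{weak}, and then the inequality $t^+\le ae^t+|\log a|$, valid for $a>0$, with $t=u$ and $a=\eps\omega$:
\[
\int\omega e^u\le C+C\int_Vu^+,\qquad\int_Vu^+\le\eps\int\omega e^u+C_\eps.
\]
For a fixed small $\eps$ this gives
\begin{equation}\label{weighted}
\int\omega e^u+\int_Vu^+\le C.
\end{equation}
The bound on $M$ follows because $|\tK|\le\delta\chi+\omega/\delta$.

\smallskip
\textbf{Step 3:} $A\le CM$.

Let $\xi$ be the field of Lemma \ref{lem:field}. By \eqref{transv} and Lemma \ref{lem:poh},
\[
4\pi(A-CM)\le\iint\chi(x)\chi(y)\,Q_\xi\,d\mu\,d\mu+\iint\big(1-\chi(x)\chi(y)\big)\,Q_\xi\,d\mu\,d\mu.
\]
In the first term, the function $x\mapsto\chi(x)\chi(y)Q_\xi(x,y)$ is supported in $V$ and bounded in $C^2$, uniformly in $y$. By \eqref{weak} and \eqref{weighted} its integral against $d\mu(x)$ is bounded in absolute value, so the first term is at most $CM$. In the second term, $Q_\xi$ is bounded and
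\[
0\le1-\chi(x)\chi(y)\le(1-\chi(x))+(1-\chi(y)).
\]
Since $\int(1-\chi)\,d|\mu|\le\int\omega e^u\le C$, this term is also at most $CM$.

\smallskip
Steps 2 and 3 give $A\le C\delta A+C/\delta$, with $C$ independent of $\delta$. A small $\delta$ bounds $A$, and then Step 2 bounds $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Define $\mu_n$ and $c_n$ by \eqref{norm}, and put $w_n=\frac1{2\pi}U_{\mu_n^+}$. Then $u_n\le c_n+w_n$. By Proposition \ref{prop:mass}, $u_n-c_n$ is bounded in $L^1$ and $\int_Vu_n\le C$, so $c_n\le C$.

Along a subsequence, $\mu_n^+$ converges weakly to a finite measure $\mu_0$ on $\overline{S^+}$. The same proposition gives $\mu_n^+(V\cap\{|\tK|<\delta\})\le C\delta$ for every $\delta>0$, whence $\mu_0(Z)=0$. Therefore
\[
\mathcal B=\{q\in\Sd:\mu_0(\{q\})\ge2\pi\}
\]
is a finite subset of $S^+$.

\smallskip
\textbf{Step 1:} For every compact set $Y\subset\Sd\setminus\mathcal B$,
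\begin{equation}\label{L2}
\|e^{u_n}\|_{L^2(Y)}\le C_Y\,e^{c_n}.
\end{equation}

If $q\notin\mathcal B$, there are $r\in(0,1)$ and $s\in(0,2)$ with $\mu_n^+(B_q(2r))\le\pi s$ for large $n$. Apply Lemma \ref{lem:jensen} to $\nu=\mu_n^+/\pi$ at each $x\in B_q(r)$ and integrate. This gives $\int_{B_q(r)}e^{2w_n}\le C$. Finitely many such balls cover $Y$.

\smallskip
\textbf{Step 2:} If $q\in\mathcal B$, then $\mu_0(\{q\})=8\pi(1+\alpha)$, where $\alpha=\alpha_j$ if $q=p_j$, and $\alpha=0$ if $q$ is not a singular point.

The field $\xi(x)=(q\cdot x)x-q$ satisfies $|\xi(x)|\le|x-q|$ and
\[
\dv\xi=2\,q\cdot x,\qquad Q_\xi(x,y)=\frac{q\cdot(x+y)}2,\qquad\xi\cdot\nabla\log|x-q|=\frac{1+q\cdot x}2.
\]
For small $r$ let $\xi_r=\eta_r\xi$, where the cut-off $\eta_r$ equals $1$ on $B_q(r)$, is supported in $B_q(2r)$, and has $|\nabla\eta_r|\le C/r$. The fields $\xi_r$ are uniformly Lipschitz, and $|\xi_r|\le2r$. Moreover $\log\tK-2\alpha\log|x-q|$ is Lipschitz near $q$. Consequently, with bounds independent of $r$:
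\begin{itemize}
\item $\dv(\tK\xi_r)/\tK$ is bounded on $B_q(2r)$, and equals $2+2\alpha+O(r)$ on $B_q(r)$;
\item $Q_{\xi_r}$ is bounded, equals $1+O(r)$ on $B_q(r)\times B_q(r)$, and is $O(\sqrt r)$ outside $B_q(\sqrt r)\times B_q(\sqrt r)$.
\end{itemize}
Since $|\mu_n|(\Sd)\le C$ and $\mu_n\ge0$ near $q$, Lemma \ref{lem:poh} yields
\[
\Big|(2+2\alpha)\,\mu_n(B_q(r))-\frac{\mu_n(B_q(r))^2}{4\pi}\Big|\le C\sqrt r+C\mu_n\big(B_q(\sqrt r)\setminus B_q(r)\big).
\]
Let $n\to\infty$ and then $r\to0$, through radii for which the two boundary circles are $\mu_0$-null. We find that $a=\mu_0(\{q\})>0$ satisfies $(2+2\alpha)a=a^2/4\pi$, as claimed.

\smallskip
\textbf{Step 3:} $\mathcal B$ is empty.

Suppose that $q\in\mathcal B$, and fix a ball $B\Subset S^+$ centred at $q$. As $\mu_n^-$ has bounded mass and vanishes in $S^+$, we have $u_n\ge c_n+w_n-C$ on $B$. The kernel in \eqref{pot} is nonnegative and lower semicontinuous, so Step 2 gives
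\[
\liminf_n w_n(x)\ge4(1+\alpha)\log\frac2{|x-q|}.
\]
The function $\tK|x-q|^{-4(1+\alpha)}$ is not integrable near $q$. By Fatou's lemma, $\int_B\tK e^{w_n}\to\infty$. But $\int_B\tK e^{u_n}$ is bounded, so $c_n\to-\infty$. By \eqref{L2}, $|\mu_n|(Y)\to0$ for every compact $Y$ disjoint from $\mathcal B$. Thus $\lambda_0=\lim\mu_n(\Sd)=\mu_0(\mathcal B)$. This number lies in $\Gamma$ by Step 2, a contradiction.

\smallskip
\textbf{Step 4:} Conclusion.

We may now take $Y=\Sd$ in \eqref{L2}. Then $\lambda_n\le Ce^{c_n}$, so $c_n$ is also bounded below. Hence $u_n$ is bounded in $L^1$ and $\Delta u_n$ is bounded in $L^2$. It follows that $u_n$ is bounded in $H^2(\Sd)$. A subsequence converges uniformly, and its limit is a normalized solution.
\end{proof}

\section{Moments and low sublevels of $I_\lambda$}\label{sec:low}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Let
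\[
D=\{\tK>0\}=S^+\setminus\{p_1,\dots,p_\ell\}.
\]
If (H4) holds, put $\rho\equiv1$. Otherwise fix $j$ as in (H5) and put $\rho(x)=|x-p_j|/2$.

\subsection{A lower bound under vanishing moments}

The topology of $D$ enters only through the next lemma.

\begin{lemma}\label{lem:top}
There are a set $T\subset\C$, equal either to the unit circle $\mathbb S^1$ or to the set of $(k+1)$-th roots of unity, and continuous maps $\theta:D\to T$ and $\gamma:T\to D$, such that $\theta\circ\gamma$ is the identity and
\begin{equation}\label{unif}
\sup\big\{|\theta(x)-\theta(y)|:x,y\in D,\ |x-y|<\delta\rho(x)\big\}\to0\quad\text{as }\delta\to0.
\end{equation}
\end{lemma}

\begin{proof}
By (H2), $\overline{S^+}$ is a compact surface with boundary $Z$, and $Z\subset\overline{S^-}$. In particular $S^+$ has finitely many components, and their closures are disjoint.

If there are more than $k$ components, let $T$ be the set of roots of unity. Take $\theta$ constant on each component and surjective, and let $\gamma$ be any right inverse.

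If a component is not simply connected, it has at least two boundary curves. Pushing one of them slightly inwards, we get a Jordan curve in $D$ with points of $S^-$ on both sides. By the Jordan--Schoenflies theorem, some homeomorphism $\zeta:\Sd\to\C\cup\{\infty\}$ sends this curve to $\mathbb S^1$ and two points of $S^-$ to $0$ and $\infty$. Take $T=\mathbb S^1$, $\theta=\zeta/|\zeta|$ and $\gamma=\zeta^{-1}|_T$. In both cases so far, $\theta$ extends continuously to $\overline{S^+}$, which gives \eqref{unif}.

If (H4) fails, use the same formulas with a M\"obius map $\zeta$ that vanishes at $p_j$ and has its pole in $S^-$, scaled so that $\zeta^{-1}(\mathbb S^1)\subset D$. On $\overline{S^+}$ this map is Lipschitz and $\rho\le C|\zeta|$. Hence
\[
|\theta(x)-\theta(y)|\le\frac{2|\zeta(x)-\zeta(y)|}{|\zeta(x)|}\le C\,\frac{|x-y|}{\rho(x)}.\qedhere
\]
\end{proof}

Put $\mathbf e(z)=(z,z^2,\dots,z^k)$. Let $\mathcal C\subset\C^k$ be the convex hull of $\mathbf e(T)$, and let $E$ be its real linear span. For $u\in X$ define
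\[
\nu_u=\frac{\tK^+e^u}{\int\tK^+e^u},\qquad\Psi(u)=\int_D\mathbf e(\theta(x))\,d\nu_u(x).
\]
By \eqref{trud}, $\Psi$ is a continuous map from $X$ to $\mathcal C$.

\begin{proposition}\label{prop:lower}
$I_{\lambda_0}$ is bounded from below on $\Psi^{-1}(0)$.
\end{proposition}

\begin{proof}
Put $\beta=\lambda_0/4\pi<2(k+1)$, and choose $s$ with $\beta/(k+1)<s<2$. If (H4) fails we also require $s>\beta-2\alpha_j$, which (H5) permits. In either case
\begin{equation}\label{Krho}
\tK\le C\rho^{\beta-s}\quad\text{on }D.
\end{equation}

Let $\Psi(u)=0$ and $\int u=0$. For every $x\in D$, expanding the square gives
\[
\int_D\Big|\sum_{i=0}^k\big(\overline{\theta(x)}\,\theta(y)\big)^i\Big|^2d\nu_u(y)=k+1.
\]
When $\theta(y)=\theta(x)$ the integrand equals $(k+1)^2$, which exceeds $(k+1)\beta/s$. By \eqref{unif} there is $\delta\in(0,1)$, independent of $x$ and $u$, such that the integrand is at least $(k+1)\beta/s$ on $D\cap B_x(\delta\rho(x))$. Hence
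\[
\beta\,\nu_u\big(B_x(\delta\rho(x))\big)\le s.
\]
Let $w=U_{\beta\nu_u}\ge0$. Lemma \ref{lem:jensen} with $r=\delta\rho(x)$, together with \eqref{Krho}, gives
\[
\tK(x)e^{w(x)}\le C\rho(x)^{-s}+C\int\frac{d\nu_u(y)}{|x-y|^s}\qquad\text{for }x\in D.
\]
Since $s<2$, it follows that $\int\tK^+e^w\le C$.

By Jensen's inequality, $\int(w-u)\,d\nu_u\le\log\int e^{w-u}d\nu_u$. Therefore
\[
J(u)\le\log\int\tK^+e^u\le\log\int\tK^+e^w+\int(u-w)\,d\nu_u.
\]
On the other hand $-2\Delta w=\lambda_0(\nu_u-\frac1{4\pi})$ by \eqref{pot}, so
\[
\lambda_0\int(u-w)\,d\nu_u=2\int\nabla w\cdot\nabla(u-w)-\frac{\lambda_0}{4\pi}\int w\le\frac12\|u\|^2.
\]
The last two displays give $I_{\lambda_0}(u)\ge-\lambda_0\log\int\tK^+e^w\ge-C$.
\end{proof}

\subsection{Construction of a sphere in low sublevels}

The next fact goes back to Carath\'eodory \cite{Ca}. Interior and boundary are taken in $E$.

\begin{lemma}\label{lem:cara}
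The origin is an interior point of $\mathcal C$. For each $b\in\partial\mathcal C$ there is exactly one probability measure $\sigma_b$ on $T$ with $\int\mathbf e\,d\sigma_b=b$. It is supported on at most $k$ points, and it depends weakly continuously on $b$.
\end{lemma}

\begin{proof}
Let $l$ be a nonzero real linear form on $E$. Then $l\circ\mathbf e$ is a real trigonometric polynomial of degree at most $k$. It has mean zero on $T$ and does not vanish identically there, so it takes both signs. As $l$ is arbitrary, $0$ is interior to $\mathcal C$.

Each $b\in\partial\mathcal C$ has a representing measure, by the definition of $\mathcal C$. Choose $l\ne0$ with $l\le l(b)$ on $\mathcal C$. Every such measure is then carried by the zeros in $T$ of $l(b)-l\circ\mathbf e$, which is nonnegative and nonconstant on $T$. There are at most $k$ of these zeros. This is clear if $T$ has $k+1$ points. If $T=\mathbb S^1$, all the zeros are multiple and their multiplicities add up to at most $2k$. The weights at these points solve a Vandermonde system, so they are determined by $b$. Continuity follows from uniqueness and weak compactness.
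\end{proof}

Write $\sigma_b=\sum_{i=1}^kt_i\delta_{z_i}$ and $x_i=\gamma(z_i)$. For $0<\eps<1$ we use the usual sums of bubbles (cf.\ \cite{DM,Dj}), in the form
\[
\varphi_{\eps,b}(x)=\log\sum_{i=1}^k\frac{t_i}{\tK(x_i)\,(\eps^2+|x-x_i|^2)^2}.
\]
The sum is an integral against $\sigma_b$, and $\tK$ is positive on the compact set $\gamma(T)$. So $b\mapsto\varphi_{\eps,b}$ is continuous from $\partial\mathcal C$ to $C^1(\Sd)$.

\begin{lemma}\label{lem:test}
Let $\lambda>8\pi k$. For small $\eps$ all the functions $\varphi_{\eps,b}$ lie in $X$. As $\eps\to0$ we have $\Psi(\varphi_{\eps,b})\to b$ and $I_\lambda(\varphi_{\eps,b})\to-\infty$, uniformly in $b\in\partial\mathcal C$.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{\eps,b}$. The kernel $\frac{\eps^2}\pi(\eps^2+|x-y|^2)^{-2}$ has integral $4/(4+\eps^2)$ in $x$ and concentrates at $y$. So if $f$ is bounded, and continuous near $\gamma(T)$, then
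\[
\frac{\eps^2}\pi\int fe^\varphi\to\sum_it_i\frac{f(x_i)}{\tK(x_i)}\qquad\text{uniformly in }b.
\]
The choices $f=\tK$, $\tK^+$ and $\tK^+\,\mathbf e\circ\theta$ give $\frac{\eps^2}\pi\int\tK e^\varphi\to1$ and $\Psi(\varphi)\to b$. Also $\varphi\le C+4\sum_i\log\frac2{|x-x_i|}$, so $\int\varphi\le C$ and $J(\varphi)\ge2\log\frac1\eps-C$.

The gradient of $\varphi$ is a convex combination of the gradients of the functions $-2\log(\eps^2+|x-x_i|^2)$. Hence
\[
\|\varphi\|^2\le\sum_{i=1}^k\int\frac{16\,dx}{\eps^2+|x-x_i|^2}=16\pi k\log\Big(1+\frac4{\eps^2}\Big).
\]
Altogether, $I_\lambda(\varphi)\le2(8\pi k-\lambda)\log\frac1\eps+C$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $t_0=1/\lambda_0$ and fix $t_1$ with $t_0<t_1<1/(8\pi k)$. For $t\in[t_0,t_1]$ consider
\[
F_t(u)=t\,I_{1/t}(u)=\frac t2\|u\|^2-J(u),
\]
which is nondecreasing in $t$. By Proposition \ref{prop:lower} there is $L$ such that $F_t\ge-L$ on $\Psi^{-1}(0)$ for all these $t$. By Lemma \ref{lem:test} with $\lambda=1/t_1$, we can fix $\eps$ so that $\varphi_b=\varphi_{\eps,b}\in X$ satisfies
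\begin{equation}\label{bdry}
F_t(\varphi_b)\le-L-1,\qquad|\Psi(\varphi_b)-b|<|b|\qquad\text{for }b\in\partial\mathcal C,\ t\in[t_0,t_1].
\end{equation}

Let $\mathcal G$ be the set of continuous maps $g:\mathcal C\to X$ with $g(b)=\varphi_b$ on $\partial\mathcal C$. It is nonempty: for a fixed $b_0\in\partial\mathcal C$ it contains the map
\[
g(rb)=\log\big(re^{\varphi_b}+(1-r)e^{\varphi_{b_0}}\big),\qquad0\le r\le1,\ b\in\partial\mathcal C.
\]
For $g\in\mathcal G$, \eqref{bdry} shows that $\Psi\circ g:\mathcal C\to E$ has Brouwer degree one at the origin. So $g(\mathcal C)$ meets $\Psi^{-1}(0)$, and
\[
c(t):=\inf_{g\in\mathcal G}\max_{\mathcal C}F_t\circ g\ge-L.
\]
The function $c$ is finite and nondecreasing, hence differentiable almost everywhere. We conclude with Struwe's monotonicity trick \cite{St}, whose proof we include.

\begin{lemma}\label{lem:struwe}
If $c$ is differentiable at $t\in(t_0,t_1)$, then $F_t$ has a critical point in $X$.
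\end{lemma}

\begin{proof}
Put $C_0=c'(t)+2$. For each small $h\in(0,1)$ there is $g\in\mathcal G$ with
\[
F_t\circ g\le F_{t+h}\circ g\le c(t)+C_0h.
\]
If $u\in g(\mathcal C)$ and $F_t(u)\ge c(t)-h$, then
\[
\frac h2\|u\|^2=F_{t+h}(u)-F_t(u)\le(C_0+1)h,\qquad J(u)\ge-F_t(u)\ge-c(t)-C_0.
\]
So all such $u$ lie in $X_R=\{u\in X:\|u\|\le R,\ J(u)\ge-R\}$, for some $R$ independent of $h$.

By \eqref{trud}, $X_R$ is weakly sequentially compact and $\nabla F_t$ is weakly continuous on it. Also, $X$ contains a neighbourhood of $X_R$ of fixed width on which the first and second derivatives of $F_t$ are bounded. Suppose that $F_t$ has no critical point. Then $\|\nabla F_t\|^2\ge2\kappa$ on $X_R$ for some $\kappa>0$. By Taylor's formula there is $\tau_0>0$ such that, for $u\in X_R$ and $0\le\tau\le\tau_0$,
\[
u-\tau\nabla F_t(u)\in X,\qquad F_t\big(u-\tau\nabla F_t(u)\big)\le F_t(u)-\kappa\tau.
\]
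Take $h\le\kappa\tau_0/(C_0+1)$, and for $b\in\mathcal C$ define
\[
\tau(b)=\frac1\kappa\big(F_t(g(b))-c(t)+h\big)^+,\qquad\tilde g(b)=g(b)-\tau(b)\,\nabla F_t(g(b)).
\]
We have $\tau\le\tau_0$, and $g(b)\in X_R$ whenever $\tau(b)>0$. By \eqref{bdry}, $\tau=0$ on $\partial\mathcal C$. Thus $\tilde g\in\mathcal G$ and $F_t\circ\tilde g\le c(t)-h$, which contradicts the definition of $c(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:struwe} along a sequence of differentiability points of $c$ decreasing to $t_0$. This gives normalized solutions of \eqref{equation} whose parameters tend to $\lambda_0$. Since $\lambda_0\notin\Gamma$, Theorem \ref{thm:comp} gives a solution $u$ for $\lambda=\lambda_0$, with $\int\tK e^u=\lambda_0>0$.
\end{proof}

\end{document}
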